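\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\B}{\mathscr B}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{\mathscr P}
\newcommand{\LL}{\mathscr L}
\newcommand{\Cas}{\mathcal C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rep}[1]{\mathbf{#1}}

\title{\sffamily\bfseries Tensor hierarchy algebras as Casimir eigenspaces}
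\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
Let $W$ be the tensor hierarchy algebra associated to a Kac--Moody algebra $\fg$ and a dominant integral weight $\lambda$, and let $\B$ be the contragredient Lie superalgebra with the same Dynkin diagram. We determine $W$ at all levels in a class of cases that includes $W(E_5),\ldots,W(E_8)$ and also allows for infinite-dimensional $\fg$. The quotient $W/\B$ is a finite direct sum of irreducible highest weight $\B$-modules, and in the main examples it is irreducible. This gives a closed character formula for $W$. For finite-dimensional $\fg$ it also gives a definition of $W$ without generators and relations, as an eigenspace of the Casimir operator in a prolongation. Both results come from a general theorem, proved with a regularised trace, on extensions generated by Casimir eigenvectors. As applications, we show that $W(E_8)$ needs a defining relation at level $-3$, and that the non-split extension of the adjoint $E_{11}$-module by $R(\Lambda_2)$ is a Lie algebra.
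\end{abstract}

\tableofcontents

\section{Introduction}

Tensor hierarchy algebras \cite{Palmkvist,CCP} are $\mathbb Z$-graded Lie superalgebras that organise the embedding tensor of gauged supergravity and the fields of extended geometry. They generalise the superalgebras $W(n)$ and $S(n)$ of Cartan type. The algebra $W$ is attached to a Kac--Moody algebra $\fg$, a dominant integral weight $\lambda$ and an invariant form $\kappa$. It enlarges the Borcherds--Kac--Moody superalgebra $\B$ attached to the same data. Since $W$ is not contragredient, the usual ways of finding characters and Serre relations do not apply to it.

The following is what has been available on the negative levels of $W$.
\begin{enumerate}
\item[(i)] {\it Level $-1$.} Its decomposition was found, under various conditions, in \cite{CCP,CP19} and by Cederwall and Palmkvist in \cite{CP23}. The last paper, which is our starting point, also identifies $W$ with the cartanification of $\B$ when $\lambda$ is pseudo-minuscule. There, and in the related constructions of \cite{Palmkvist,LP}, the lower levels are defined implicitly from the local part.
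\item[(ii)] {\it Level $-2$ and the relations.} For $\fg=A_{n-1}$, Carbone, Cederwall and Palmkvist proved that $W=W(n)$ has no defining relations below level $-2$, and they conjectured a full set of relations for the $E$ series \cite{CCP}. Whether their relations at level $-2$ suffice outside the $A$ series is stated as an open question in \cite{CCP2}.
\item[(iii)] {\it All levels.} In the $A$ and $D$ series one recognises known superalgebras of vector fields \cite{CCP}. For over-extended $\fg$, a description of the related algebra $S$ at all levels was conjectured in \cite{CP21}. We know of no earlier formula for all levels of $W$ when $\fg$ is $E_6$, $E_7$ or $E_8$.
\end{enumerate}

The purpose of this paper is to determine all the levels at once. Let $\fg^-$ be the subalgebra of $\fg$ given by the nodes where the Dynkin label of $\lambda$ vanishes. In its simplest form, our main result (Theorem~\ref{main}) assumes that
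\begin{itemize}
\item $\fg^-$ is simple and finite-dimensional, with highest root $\vartheta$, and
\item all Dynkin labels of $\vartheta$ with respect to $\fg$ are at least $-1$.
\end{itemize}
It says that \emph{$W/\B$ is an irreducible highest weight $\B$-module}, and that the $\fg$-characters of the levels are given by
\begin{align}\label{intro-formula}
\sum_{p\geq1}(-1)^{p-1}\big([W_{-p}]-[\B_{-p}]\big)\,t^p
=\frac{\sum_{p\geq1}[R(\vartheta+p\lambda)]\,t^p}{\sum_{p\geq0}[R(p\lambda)]\,t^p}\,.
\end{align}
Thus brackets of the new generators with each other never give anything beyond what the action of $\B$ already gives. The denominator in (\ref{intro-formula}) also determines $\B$ itself \cite{CP15}, so the formula determines $W$ as a $\fg$-module. For finite-dimensional $\fg$ we obtain moreover a linear definition of $W$ (Theorem~\ref{intrinsic}): in the prolongation of the non-negative part of $\B$, it consists of the elements on which the Casimir operator takes its only positive eigenvalue, modulo $\B$.

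The main tool is Theorem~\ref{closure}, which makes no reference to tensor hierarchy algebras. Suppose that a graded Lie superalgebra with an invariant form is enlarged in negative degrees by generators that are singular modulo the original algebra, all with the same Casimir eigenvalue. The theorem says that every singular vector in the resulting quotient has that eigenvalue. This is unexpected, since the Casimir operator is of second order and is far from being a derivation.

We give two further applications. Theorem~\ref{E8} answers the question in (ii) in the negative: no set of relations at levels $\geq-2$ defines $W(E_8)$. Corollary~\ref{KM} puts a Lie bracket on non-split extensions of the adjoint module of a Kac--Moody algebra, including the one for $E_{11}$ that is used in exceptional field theory \cite{BKPPS,BKS}.

In Section~\ref{sec2} we recall $\B$ and $W$ and introduce a grading in which they have the same non-negative part. Section~\ref{sec3} contains the general theorem, whose proof is independent of Section~\ref{sec2}. The structure of $W/\B$ is derived in Section~\ref{sec4}, and the new relation in $W(E_8)$ in Section~\ref{sec5}. Section~\ref{sec6} describes the cases that remain open.

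\section{From $(\fg,\lambda,\kappa)$ to an extension of $\B$}\label{sec2}

The ground field is algebraically closed of characteristic zero. We use the following notation, mostly taken from \cite{CP23}.
\begin{itemize}
\item $\fg$: a Kac--Moody algebra with a symmetrisable and invertible Cartan matrix, and generators $e_i,f_i,h_i$ for $i\in I$;
\item $\kappa$: an invariant symmetric form on $\fg$ with all $\kappa(e_i,f_i)$ positive and rational;
\item $(-,-)$: the induced form on weights, with $\alpha^\vee=2\alpha/(\alpha,\alpha)$ for real roots $\alpha$;
\item $\lambda$: a dominant integral weight with Dynkin labels $\lambda_i$;
\item $J$ and $K$: the sets of $i\in I$ with $\lambda_i\neq0$ and $\lambda_i=0$, respectively;
\item $\fg^-$: the subalgebra generated by $e_k,f_k$ for $k\in K$;
\item $\vartheta$: any of the highest roots of the simple components of $\fg^-$, when $\fg^-$ is finite-dimensional;
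\item $R(\nu)$: the irreducible $\fg$-module with highest weight $\nu$.
\end{itemize}

\subsection{The superalgebra $\B$ and its Casimir operator}

Add an odd simple root $\alpha_0$ with $(\alpha_0,\alpha_0)=0$ and $(\alpha_0,\alpha_i)=-(\lambda,\alpha_i)$. As in \cite{CP23}, the extended Cartan matrix $B$ is assumed invertible. The contragredient Lie superalgebra $\B$ is presented by the Chevalley relations and the Serre relations
\begin{align}\label{serre}
[e_0,e_0]=0\,,\qquad (\ad e_i)^{1-B_{im}}(e_m)=0\qquad(i\in I,\ m\neq i)\,,
\end{align}
together with their counterparts for the $f$ generators \cite{Ray}. It has a non-degenerate invariant form $\la-|-\ra$, and every nonzero ideal meets the Cartan subalgebra. The \textbf{level} of a weight is its coefficient of $\alpha_0$, and $\B_p$ is the subspace at level $p$.

A weight of $\B$ is called \textbf{dominant} if it restricts to a dominant integral weight of $\fg$. For example, $-\alpha_0$ restricts to $\lambda$. A vector is \textbf{singular} if it is annihilated by $e_0$ and all $e_i$. Define $\rho$ by $2(\rho,\alpha_m)=(\alpha_m,\alpha_m)$ for $m\in\{0\}\cup I$. The Casimir operator $\Cas$ acts on every $\B$-module in category $\mathcal O$ and commutes with $\B$. On a singular vector of weight $\nu$ it has the eigenvalue
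\begin{align}
c(\nu)=(\nu,\nu+2\rho)\,.
\end{align}
Since $\alpha_0$ is orthogonal to $\alpha_0$, $\rho$ and $\vartheta$, we have
\begin{align}\label{cvalues}
c(-p\alpha_0)=0\,,\qquad c(\vartheta-p\alpha_0)=c(\vartheta)>0
\end{align}
for all $p$. We will repeatedly use the following standard inequality.

\begin{lemma}\label{ineq}
Let $\nu$ and $\nu'=\nu-\xi$ be dominant, where $\xi$ is a nonzero sum of simple roots of $\fg$. Then $c(\nu)-c(\nu')>0$.
\end{lemma}
\begin{proof}
The difference equals $(\xi,\nu+\nu'+2\rho)$.
\end{proof}

\subsection{The tensor hierarchy algebra $W$}

We recall the definition in \cite[Section 2.2]{CP23}. The generator $f_0$ is replaced by odd generators $f_{0i}$ of weight $-\alpha_0$, for $i\in\{0\}\cup K$. The relations of $\B$ that do not involve $f_0$ are kept. For $j\in J$ and $k,l\in K$ one adds
\begin{gather}
[e_0,f_{0i}]=h_i\,,\qquad [e_k,[f_l,f_{0i}]]=\delta_{kl}B_{il}f_{0k}\,,\label{rel1}\\
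[e_k,[e_k,f_{0i}]]=[f_k,[f_k,f_{0i}]]=0\,,\label{rel2}\\
[e_j,f_{0i}]=[e_j,[e_k,f_{0i}]]=0\,,\label{rel3}\\
(\ad f_j)^{1+\lambda_j}(f_{0i})=0\,.\label{rel4}
\end{gather}
This defines $\tilde W$. Its quotient by the largest ideal that meets the levels $0,\pm1$ trivially is $W$. The $\fg$-module $W$ is integrable, since $\ad e_i$ and $\ad f_i$ for $i\in I$ are nilpotent on the generators.

We take two facts from \cite[Propositions 2.2 and 2.6]{CP23}. First, $f_{00}$ commutes with $\fg^-$. Second, if $\fg^-$ is finite-dimensional, there is a $\fg^-$-equivariant map $x\mapsto x^\sharp$ from $\fg^-$ to $W_{-1}$ with $h_k{}^\sharp=f_{0k}$. (Our sign is opposite to the one there.) By equivariance, $[e_0,x^\sharp]=x$.

\begin{defi}\label{adm}
The triple $(\fg,\lambda,\kappa)$ is \textbf{admissible} if
\begin{itemize}
\item[(a)] $\fg^-$ is nonzero and finite-dimensional,
\item[(b)] either $(\alpha_j{}^\vee,\vartheta)\geq-1$ for all $j\in J$ and all $\vartheta$, or $\fg$ is finite-dimensional and all $\vartheta+\lambda$ are dominant, and
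\item[(c)] $c(\vartheta)$ has the same value $c$ for all $\vartheta$.\qed
\end{itemize}
\end{defi}

\noindent
In both alternatives of (b), the weights $\vartheta+\lambda$ are dominant. Condition (b) always holds when $\fg$ is finite-dimensional and simply laced, and (c) always holds when $\fg^-$ is simple. In the rest of this section we assume only (a) and (b).

\begin{lemma}\label{ejsharp}
We have $[e_j,x^\sharp]=0$ for all $j\in J$ and $x\in\fg^-$.
\end{lemma}
\begin{proof}
Let $V=U(\fg^-)e_j$. Suppose that the equivariant map $v\otimes x\mapsto[v,x^\sharp]$ on $V\otimes\fg^-$ is nonzero, and project its image onto an irreducible summand. The subspace $e_j\otimes\fg^-$ generates $V\otimes\fg^-$ under the raising operators of $\fg^-$. Hence some $e_j\otimes x$, with $x$ of weight $\alpha$, is mapped to a lowest weight vector.

If $\alpha$ is zero or negative, then $[e_j,x^\sharp]=0$, because $e_j$ commutes with all $f_k$ and $f_{0k}$. Thus $\alpha$ is a positive root. Since $\alpha_j+\alpha$ is a lowest weight, $(\alpha^\vee,\alpha_j)\leq-2$. It follows that $(\alpha_j{}^\vee,\alpha)=-1$. In the first alternative of (b) this is because $(\alpha_j{}^\vee,\alpha)\geq(\alpha_j{}^\vee,\vartheta)$, and in the second because the product of the two Cartan integers is at most $3$.

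So $\alpha$ contains exactly one simple root $\alpha_k$ connected to node $j$, with coefficient one. Then $x^\sharp$ is obtained from $e_k{}^\sharp$ by raising operators that commute with $e_j$. Now (\ref{rel3}) gives $[e_j,x^\sharp]=0$, a contradiction. (The last step is as in \cite[Lemma 2.7]{CP23}.)
\end{proof}

\subsection{An auxiliary grading}

When $\fg$ is infinite-dimensional, so are the levels. We therefore introduce a second grading, the \textbf{degree}, in which $\alpha_0$ and the $\alpha_j$ for $j\in J$ have degree one and the $\alpha_k$ for $k\in K$ have degree zero. Its subspaces are written $\B_{(n)}$ and $W_{(n)}$. The subalgebra $\B_{(0)}$ is the sum of $\fg^-$ and the Cartan subalgebra, and $\B_{(1)}$ is spanned by $e_0$ and $\fg_{(1)}$. All $\B_{(n)}$ are finite-dimensional.

The next proposition is preparatory. Its description of $W_{-1}$ is essentially \cite[Theorem 2.9]{CP23}.

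\begin{prop}\label{ext}
The algebra $\B$ is a subalgebra of $W$, with $f_0=f_{00}$, and
\begin{align}
W_{(n)}&=\B_{(n)}\quad(n\geq0)\,,& W_{(-1)}&=\B_{(-1)}\oplus(\fg^-)^\sharp\,,\\
W_p&=\B_p\quad(p\geq0)\,,& W_{-1}&=R(\lambda)\oplus\textstyle\bigoplus_\vartheta R(\vartheta+\lambda)\,.
\end{align}
No nonzero element of negative degree commutes with $\B_{(1)}$.
\end{prop}
\begin{proof}
Add to $\B_{(-1)}$ an odd $\B_{(0)}$-module $\fg^-\otimes f_0$, with elements written $x^\sharp$. Set $[e_0,x^\sharp]=x$ and $[\fg_{(1)},x^\sharp]=0$. This bracket is equivariant, so we obtain a local Lie superalgebra. Let $W'$ be the minimal graded Lie superalgebra with this local part \cite{Kac68,Kac77}. In $W'$, an element of degree $\geq2$ or $\leq-2$ vanishes if it commutes with $W'_{(-1)}$ or $W'_{(1)}$, respectively. We show that $W=W'$.

\emph{The Serre relations hold in $W'$.} Those of degree $0,\pm1$ hold by construction. The other negative ones hold because they commute with all $e$ generators. The positive ones commute with all $f$ generators, so only their brackets with $x^\sharp$ need to be checked. For the Serre relations of $\fg$ these brackets vanish since $[\fg_{(1)},x^\sharp]=0$. For the remaining ones we get
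\begin{align*}
[[e_0,e_0],x^\sharp]=2[e_0,x]=0\,,\qquad
[(\ad e_j)^{1+\lambda_j}(e_0),x^\sharp]=(\ad e_j)^{1+\lambda_j}(x)\,.
\end{align*}
The last expression vanishes in $\fg$. This is clear if $x$ is a Cartan element or a negative root vector. For a positive root $\alpha$ it follows from $[f_j,e_\alpha]=0$ and $(\alpha_j{}^\vee,\alpha)\geq-\lambda_j$. Hence there is a homomorphism $\B\to W'$. It is injective, and its image contains all non-negative degrees.

\emph{The relations of $\tilde W$ hold in $W'$.} Only (\ref{rel4}) for $i\in K$ is not immediate. Put $n=(\alpha_j{}^\vee,\vartheta+\lambda)\geq0$. The element $(\ad f_j)^{n+1}(e_\vartheta{}^\sharp)$ commutes with $e_i$ for all $i\in I$. It also commutes with $e_0$, since $[f_j,e_\vartheta]=0$, and so it vanishes. Therefore $\ad f_j$ is locally nilpotent on $U(\fg)(\fg^-)^\sharp$. Since $h_i{}^\sharp$ is annihilated by $e_j$ and has $h_j$-eigenvalue $\lambda_j$, the relation follows.

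We obtain a surjection $\tilde W\to W'$. An ideal at levels $|p|\geq2$ is mapped to an ideal that meets the local part of $W'$ trivially, hence to zero. So we have a surjection $W\to W'$.

By Lemma~\ref{ejsharp}, the brackets of the local part of $W'$ also hold in $W$. The parts of $W$ of positive and negative degree are thus generated by the images of $W'_{(\pm1)}$. Consequently, $W_0$ is the image of $\B_0$, the $\fg$-module $W_1$ is generated by $e_0$, and $W_{-1}$ is generated by $f_{00}$ and the $e_\vartheta{}^\sharp$. These are lowest or highest weight vectors with distinct weights, and they generate irreducible modules by integrability \cite[Corollary 10.4]{Kac}. None of them vanishes in $W'$. The kernel of $W\to W'$ therefore meets the levels $0,\pm1$ trivially, and is zero.

It remains to check the last claim at degree $-1$. Let $L$ be the Cartan element that measures the degree. It is orthogonal to $\fg^-$. If $F+x^\sharp$ with $F\in\B_{(-1)}$ commutes with $\B_{(1)}$, then pairing the brackets with $L$ gives $F=0$, and the bracket with $e_0$ gives $x=0$.
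\end{proof}

\section{From traces to Casimir eigenvalues}\label{sec3}

In this section $\G=\bigoplus_{k\in\mathbb Z}\G_k$ is any graded Lie superalgebra such that
\begin{itemize}
\item it is generated by its local part, which is finite-dimensional,
\item it contains a grading element $L$,
\item it has a non-degenerate, even, graded symmetric invariant form $\la-|-\ra$, and
\item the quadratic Casimir element $C$ of $\G_0$ acts on $\G_1$ in the same way as some even central element $\varrho$ of $\G_0$.
\end{itemize}
We write $\G_+$ for the part of positive degree.

\begin{defi}
An \textbf{extension} of $\G$ is a Lie superalgebra $\HH\supseteq\G$, graded by $L$, such that $\HH_k=\G_k$ for $k\geq0$ and no nonzero element of negative degree commutes with $\G_1$. A homogeneous element $Z\in\HH$ of negative degree is \textbf{primitive} if $[\G_1,Z]\subseteq\G$. It has \textbf{eigenvalue} $c$ if moreover $(C+\varrho-c)Z\in\G$.\qed
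\end{defi}

\noindent
All $\HH_k$ are finite-dimensional, and $[\G_+,Z]\subseteq\G$ for primitive $Z$. Every extension embeds in the \textbf{prolongation} $\PP$ \cite{Kantor,Tanaka}. This is the extension in which $\PP_{-k}$ is defined recursively as the space of derivations of degree $-k$ from $\G_+$ to $\bigoplus_{j>-k}\PP_j$.

\begin{theorem}\label{closure}
Let $\HH$ be an extension that is generated by $\G$ and primitive elements with eigenvalue $c$. Then every primitive element of $\HH$ has eigenvalue $c$.
\end{theorem}

\noindent
To prove this, we define a cocycle on $\HH$ by a trace and evaluate it on primitive elements, where it gives the Casimir operator. We then show that the cocycle is a coboundary.

All formulas below are identities between maps built from the bracket, the form, its inverse and supertraces. We write them as if all elements were even. The general case follows by the Koszul sign rule, with ``symmetric'' meaning graded symmetric. Juxtaposition denotes the adjoint action, so that $xyZ$ under a trace means $\ad x\,\ad y\,\ad Z$.

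\subsection{Primitive elements}

Let $\Omega_j=u_a\otimes u^a\in\G_j\otimes\G_{-j}$ be the inverse of the form, with summation over $a$. For $j=0$ we write $t_a\otimes t^a$. Invariance of the form means that
\begin{align}\label{inv}
(x\otimes1)\Omega_j=-(1\otimes x)\Omega_{j+i}\qquad(x\in\G_i)\,.
\end{align}
Let $C_j=u_au^a$ be the image of $\Omega_j$ in $U(\G)$, so that $C_0=C$. The next identity is due to Kac and Peterson in the case of a principally graded Kac--Moody algebra \cite[Lemma 11.6]{Kac}.

\begin{lemma}\label{KP}
For $x\in\G_i$ with $i\geq1$ we have $\sum_{0<j<i}C_jx=(\varrho-C)x$.
\end{lemma}
\begin{proof}
For $i=1$ this is the definition of $\varrho$. Assume it for $x\in\G_i$, and let $e\in\G_1$. With $u_a\in\G_i$, equation (\ref{inv}) gives
\begin{align}\label{top}
u_a\otimes[u^a,x]=[x,t_a]\otimes t^a\,.
\end{align}
Thus $C_ix=Cx$, and $\sum_{j=1}^iC_jx=\varrho x$. Put $A_j=[e,u_a]u^a\in U(\G)$, with $u_a\in\G_j$. By (\ref{inv}) we have $[e,C_j]=A_j-A_{j-1}$, so
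\begin{align*}
\sum_{j=1}^iC_j[e,x]=[e,\varrho x]-A_ix+A_0x\,.
\end{align*}
Here $A_0x=-[t_ae,t^ax]$, and (\ref{top}) gives $A_ix=[t_ae,t^ax]+[e,Cx]$. Since $\varrho e=Ce$, the right hand side is $(\varrho-C)[e,x]$.
\end{proof}

For a primitive element $Z$ of degree $-k\leq-2$, define bilinear forms on $\G_+$ by
\begin{align}\label{beta}
b_Z(x,y)=\la[Z,x]|y\ra\,,\qquad \beta_Z(x,y)=b_Z(x,y)+b_Z(y,x)\,.
\end{align}
For $t\in\G_0$ we have
\begin{align}\label{equiv}
b_{tZ}(x,y)=-b_Z(tx,y)-b_Z(x,ty)\,.
\end{align}

\begin{lemma}\label{betalemma}
The form $\beta_Z$ is $\G_+$-invariant. It vanishes if and only if $Z\in\G$.
\end{lemma}
\begin{proof}
For $u,x,y\in\G_+$, the Jacobi identity gives
\begin{align*}
b_Z([u,x],y)+b_Z(x,[u,y])=b_Z(u,[x,y])\,.
\end{align*}
The right hand side is antisymmetric in $x$ and $y$, which proves the invariance. If $Z\in\G$, then $b_Z(x,y)=\la Z|[x,y]\ra$ and $\beta_Z=0$.

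Conversely, let $\beta_Z=0$. After subtracting an element of $\G_{-k}$ from $Z$, we may assume that $\la[Z,z]|L\ra=0$ for all $z\in\G_k$. For $x\in\G_1$ and $y\in\G_{k-1}$ we then have
\begin{align*}
0=\la[Z,[x,y]]|L\ra=-(k-1)b_Z(x,y)+b_Z(y,x)=-k\,b_Z(x,y)\,.
\end{align*}
Thus $[Z,\G_1]=0$, and $Z=0$.
\end{proof}

\subsection{The trace cocycle}

Let $s$ be the operator that multiplies $\HH_j$ by $\operatorname{sgn}j$, where $\operatorname{sgn}0=0$. For a homogeneous operator $A$ on $\HH$, the commutator $[s,A]$ has finite rank, so we can set $\omega(A,A')=\str([s,A]A')$. This is the well-known cocycle of Tate and of Kac and Peterson \cite{Tate,KP}. From the Leibniz rule and $\str[s,A]=0$ we see that $\omega$ is antisymmetric and that
\begin{align}\label{hoch}
\omega(A,A'A'')+\omega(A',A''A)+\omega(A'',AA')=0\,.
\end{align}
Antisymmetrising in $A$ and $A'$ gives
\begin{align}\label{liecoc}
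\omega([A,A'],A'')=\omega(A,[A',A''])-\omega(A',[A,A''])\,.
\end{align}

To each $X\in\HH$ we now associate the symmetric bilinear form
\begin{align}
\sigma_X(U,V)=\omega(X,UV+VU)
\end{align}
on $\HH$. It vanishes unless the three degrees add up to zero, and $\sigma_L=0$. For any bilinear form $\gamma$, put
\begin{align*}
(\gamma\cdot X)(U,V)=\gamma([X,U],V)+\gamma(U,[X,V])\,.
\end{align*}
Then (\ref{hoch}) and (\ref{liecoc}) give
\begin{gather}
\sigma_X(U,V)+\sigma_U(V,X)+\sigma_V(X,U)=0\,,\label{cyc}\\
\sigma_{[X,Y]}=\sigma_X\cdot Y-\sigma_Y\cdot X\,.\label{coc}
\end{gather}

\begin{prop}\label{trace}
The cocycle $\sigma$ has the following values.
\begin{enumerate}
\item[\rm(i)] $\sigma_X(U,V)=0$ for $X,U,V\in\G$.
\item[\rm(ii)] $\sigma_Z(t,e)=2\la t|[(C+\varrho)Z,e]\ra$ for $Z\in\HH_{-1}$, $t\in\G_0$ and $e\in\G_1$.
\item[\rm(iii)] $\sigma_Z(x,y)=2\beta_{(C+\varrho)Z}(x,y)$ for $x,y\in\G_+$ and $Z$ primitive of degree $-k\leq-2$.
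\end{enumerate}
\end{prop}
\begin{proof}
For $Z$ of degree $-k<0$, and $U,V$ of total degree $k$, the definition reads
\begin{align}\label{window}
\sigma_Z(U,V)=-T_0-T_k-2\sum_{0<j<k}T_j\,,\qquad T_j=\str_{\G_j}\big((UV+VU)Z\big)\,.
\end{align}
Only traces over non-negative degrees occur. By the antisymmetry of $\omega$, the same is true when the subscript has positive degree. Hence $\sigma$ restricts to the corresponding cocycle of any smaller extension, in particular of $\G$.

(i) On $\G$, the operators $s$, $X$, $U$ and $V$ are skew with respect to the form. So $[s,X]$ is skew and $UV+VU$ is symmetric, and their product has zero supertrace.

(ii) As operators, $te+et=2te-[t,e]=2et+[t,e]$. The element $[Z,[t,e]]$ of $\G_0$ has zero supertrace on $\G_0$. Therefore
\begin{align*}
\sigma_Z(t,e)=-\str_{\G_0}\big((te+et)Z+Z(te+et)\big)=-2\str_{\G_0}(teZ+tZe)\,.
\end{align*}
The form $g(t,Z,e)=\la t|[Z,e]\ra$ is $\G_0$-invariant, and
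\begin{align*}
\str_{\G_0}(teZ)&=g(t^at,t_aZ,e)=-g(t,CZ,e)-g(t,t_aZ,t^ae)\,,\\
\str_{\G_0}(tZe)&=-g(t^at,Z,t_ae)=g(t,Z,Ce)+g(t,t_aZ,t^ae)\,.
\end{align*}
Finally, $g(t,Z,Ce)=g(t,Z,\varrho e)=-g(t,\varrho Z,e)$.

(iii) Let $x\in\G_i$ and $y\in\G_l$ with $i+l=k$. Write $b=b_Z$, $\beta=\beta_Z$ and $\Gamma=\beta(t_ax,t^ay)$. We begin with the two boundary terms in (\ref{window}). By (\ref{equiv}) and the Jacobi identity,
\begin{align*}
\str_{\G_0}(xyZ)&=b_{t_aZ}(y,t^ax)=-b(t_ay,t^ax)-b(y,Cx)\,,\\
\str_{\G_0}(Zxy)&=-\la t^a|[[Z,x],t_ay]+[x,[Z,t_ay]]\ra=b(x,Cy)-b(t_ay,t^ax)\,.
\end{align*}
The second trace equals $\str_{\G_k}(xyZ)$. Adding the two lines and the same lines with $x$ and $y$ interchanged, we get
\begin{align}\label{boundary}
T_0+T_k=-2\Gamma\,.
\end{align}

For $0<j<k$, the operator $Z$ maps $\G_j$ into $\G$. By (\ref{inv}),
\begin{align*}
\str_{\G_j}(xyZ)=b\big((1\otimes yx)\Omega_j\big)=-b\big((x\otimes y)\Omega_{j-i}\big)\,.
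\end{align*}
Interchanging the tensor factors takes $\Omega_m$ to $\Omega_{-m}$, and therefore
\begin{align*}
\sum_{0<j<k}T_j=-\sum_{-i<m<l}\beta\big((x\otimes y)\Omega_m\big)\,.
\end{align*}
In the sum on the right, the term $m=0$ is $\Gamma$. For $m>0$ the term is $\beta(u_ax,u^ay)=-\beta(x,C_my)$, by Lemma~\ref{betalemma}. By Lemma~\ref{KP} these terms add up to $\beta(x,(C-\varrho)y)$. The terms with $m<0$ similarly add up to $\beta((C-\varrho)x,y)$. Together with (\ref{boundary}) this gives
\begin{align*}
\sigma_Z(x,y)=2\Big(2\Gamma+\beta\big((C-\varrho)x,y\big)+\beta\big(x,(C-\varrho)y\big)\Big)\,,
\end{align*}
which equals $2\beta_{(C+\varrho)Z}(x,y)$ by (\ref{equiv}).
\end{proof}

\subsection{The cocycle as a coboundary}

The induction that follows is modelled on Kac's extension of an invariant form from the local part \cite{Kac68}.

\begin{proof}[Proof of Theorem~\ref{closure}]
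Let $E$ be the span of the primitive elements with eigenvalue $c$. It contains the negative part of $\G$, it is stable under $\G_0$, and $[\G_1,E]\subseteq E+\G_0$. Hence $E$ generates the negative part of $\HH$. In particular $\HH_{-1}\subseteq E$.

Define a symmetric form $\gamma$ of degree zero on $\HH$ as follows. On $\G_0$ it is $2c\la-|-\ra$. For $Z\in\HH_{-k}$ and $z\in\G_k$ with $k>0$, put
\begin{align}\label{gamma}
k\,\gamma(Z,z)=2c\la[z,Z]|L\ra-\sigma_z(Z,L)\,.
\end{align}
By Proposition~\ref{trace}(i), $\gamma=2c\la-|-\ra$ on all of $\G$. We claim that
\begin{align}\label{tau}
\tau_X:=\sigma_X-\gamma\cdot X=0\qquad\text{for all }X\in\HH\,.
\end{align}
The forms $\tau_X$ satisfy (\ref{cyc}) and (\ref{coc}), and $\tau$ vanishes when all three arguments lie in $\G$.

Equation (\ref{gamma}) says that $\tau_z(Z,L)=0$. Since $\tau_L=0$, it follows from (\ref{cyc}) that $\tau_X(U,L)=0$ for all $X$ and $U$. Evaluating (\ref{coc}) on $(U,L)$ now gives
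\begin{align}\label{prop}
(\deg Y)\,\tau_X(U,Y)=(\deg X)\,\tau_Y(U,X)\,.
\end{align}
So $\tau$ vanishes on all orderings of a homogeneous triple as soon as it vanishes on one ordering whose subscript has nonzero degree. We prove (\ref{tau}) by induction on the largest absolute value $k$ of the three degrees. The case $k=0$ is clear.

Let $k=1$. We have $\HH_{-1}=\G_{-1}\oplus N$, where $N$ is the $\G_0$-module of all $Z$ with $\la L|[Z,\G_1]\ra=0$. On $N$ we have $C+\varrho=c$. For $Z\in N$, Proposition~\ref{trace}(ii) gives
\begin{align*}
\sigma_Z(t,e)=2c\la t|[Z,e]\ra=\gamma(t,[Z,e])\,.
\end{align*}
Taking $t=L$ and using (\ref{cyc}) and (\ref{gamma}), we find $\gamma(N,\G_1)=0$. Hence $\tau_Z(t,e)=0$.

Let $k\geq2$. There are three types of triples.
\begin{enumerate}
\item[(1)] $Z\in\HH_{-k}$ and $x,y\in\G_+$. If $Z$ is primitive, then $[Z,x]$ and $[Z,y]$ lie in $\G$, and Proposition~\ref{trace}(iii) gives
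\begin{align}\label{key}
\tau_Z(x,y)=2\beta_{(C+\varrho-c)Z}(x,y)\,.
\end{align}
This vanishes for $Z\in E$. If $Z=[X,Y]$ with $X$ and $Y$ of negative degree, then (\ref{coc}) expresses $\tau_Z(x,y)$ by triples with all degrees smaller than $k$ in absolute value, so it vanishes too. These two kinds of elements span $\HH_{-k}$.
\item[(2)] $z\in\G_k$ and $X,Y$ of negative degree. We may take $z=[x,y]$ with $x,y\in\G_+$. Then $\tau_z(X,Y)=0$ by (\ref{coc}) and induction.
\item[(3)] $z\in\G_k$, $Z\in\HH_{-k}$ and $t\in\G_0$. With $z=[x,y]$ as before,
\begin{align*}
\tau_z(Z,t)=\tau_x([y,Z],t)+\tau_x(Z,[y,t])-(x\leftrightarrow y)\,.
\end{align*}
The first term vanishes by induction, and the second by (1) and (\ref{prop}).
\end{enumerate}
This proves (\ref{tau}). Now let $Z$ be any primitive element of degree $\leq-2$. By (\ref{key}) and Lemma~\ref{betalemma}, we have $(C+\varrho-c)Z\in\G$.
\end{proof}

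Before returning to $W$, we give an application to ordinary Lie algebras.

\begin{cor}\label{KM}
Let $\fg$ be as in Section~\ref{sec2}, and let $\nu\neq0$ be a dominant integral weight such that $-\nu$ is a sum of simple roots. Let
\begin{align*}
0\to\fg\to M\to R(\nu)\to0
\end{align*}
be a non-split exact sequence of weight modules. Then the action $\fg\times M\to M$ extends to a Lie bracket on $M$.
\end{cor}
\begin{proof}
Take $\G=\fg$ with the principal grading, and let $\varrho$ correspond to $2\rho$. The module $M$ agrees with $\fg$ in non-negative degrees. A singular vector of negative degree in $M$ would generate a submodule that meets $\fg$ trivially, and this would split the sequence. So there is no such vector. Sending $m$ recursively to the derivation $x\mapsto-xm$ of $\G_+$ therefore embeds $M$ in $\PP$. The embedding commutes with $\G_0$ and $\G_+$. It also commutes with each $f_i$, since by induction on the degree the discrepancy is annihilated by $\G_1$.

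Let $Z\in M$ be a weight vector that lifts the highest weight vector, and let $\HH\supseteq M$ be the subalgebra of $\PP$ generated by $\fg$ and $Z$. It is integrable, since $M$ is. Its negative part is generated by $Z$ and the $f_i$. Hence all weights of $\HH/\fg$ are $\leq\nu$, and $\nu$ has multiplicity one. By complete reducibility \cite[Theorem 10.7]{Kac}, $\HH/\fg$ is a direct sum of modules $R(\nu')$. Theorem~\ref{closure} gives $c(\nu')=c(\nu)$, and the inequality of Lemma~\ref{ineq} gives $\nu'=\nu$. Thus $\HH=M$.
\end{proof}

\begin{ex}
For $\fg=E_{11}$, the weight $-\Lambda_2$ is the null root of the $E_9$ subalgebra. A non-split extension of the adjoint module by $R(\Lambda_2)$ was found in \cite{BKPPS}, inside a much larger Lie algebra (see also \cite[Section 2.1]{BKS}). By the corollary, this extension is a Lie algebra in its own right. We do not claim that it is a subalgebra of the larger one. Up to the Chevalley involution, the extensions of over-extended algebras studied in \cite{CP21,CP25} are of the same kind.\qed
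\end{ex}

\section{Structure of $W/\B$}\label{sec4}

\subsection{Irreducibility and the character}

Let $(\fg,\lambda,\kappa)$ be admissible. Put $\mu_\vartheta=\vartheta-\alpha_0$, which is the weight of $e_\vartheta{}^\sharp$. Write $\LL(\nu)$ for the irreducible $\B$-module with highest weight $\nu$, and $[M]$ for the $\fg$-character of $M$.

\begin{lemma}\label{socle}
Let $M\supseteq W$ be a weight module over $\B$ such that $Q=M/\B$ is in category $\mathcal O$ and integrable over $\fg$. Suppose that the singular vectors of $Q$ are spanned by the images $v_\vartheta$ of the $e_\vartheta{}^\sharp$. Then $Q$ is generated by the $v_\vartheta$, and $Q\cong\bigoplus_\vartheta\LL(\mu_\vartheta)$.
\end{lemma}
\begin{proof}
Every nonzero generalised eigenspace of $\Cas$ in $Q$ contains a singular vector, so $c$ is the only eigenvalue. Let $\nu$ be the highest weight of an irreducible subquotient. Then $\nu$ is dominant and $c(\nu)=c$.

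Any nonzero $y\in Q$ of weight $\nu$ can be raised to some $v_\vartheta$. Thus $\nu=\mu_\vartheta-p\alpha_0-\xi$, where $p\geq0$ and $\xi$ is a sum of simple roots of $\fg$. By (\ref{cvalues}) and Lemma~\ref{ineq} we have $\xi=0$, so $v_\vartheta$ is proportional to $e_0{}^py$. Suppose that $p>0$. Since $\mu_\vartheta$ is not a weight of $\B$, we get $e_\vartheta{}^\sharp=e_0Y$ for some $Y\in M$. But then $e_\vartheta=e_0{}^2Y=0$, which is false. Hence $y$ is proportional to $v_\vartheta$.

The irreducible subquotients of $Q$ are therefore the $\LL(\mu_\vartheta)$, each occurring once. The weights $\mu_\vartheta$ are pairwise incomparable, so each $v_\vartheta$ generates an irreducible submodule. These submodules exhaust $Q$.
\end{proof}

\begin{theorem}\label{main}
If $(\fg,\lambda,\kappa)$ is admissible, then there is an exact sequence of $\B$-modules
\begin{align}
0\to\B\to W\to\bigoplus_\vartheta\LL(\vartheta-\alpha_0)\to0\,.
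\end{align}
In particular, $W_{-p-1}=[\B_{-1},W_{-p}]$ for all $p\geq1$, and
\begin{align}\label{char}
\sum_{p\geq1}(-1)^{p-1}\big([W_{-p}]-[\B_{-p}]\big)\,t^p
=\frac{\sum_\vartheta\sum_{p\geq1}[R(\vartheta+p\lambda)]\,t^p}{\sum_{p\geq0}[R(p\lambda)]\,t^p}\,.
\end{align}
\end{theorem}
\begin{proof}
Take $\G=\B$ with the auxiliary grading. Let $\rho^-$ be half the sum of the positive roots of $\fg^-$, and let $\varrho$ be the Cartan element corresponding to $2(\rho-\rho^-)$. It is central in $\B_{(0)}$. On the summand of $\B_{(1)}$ with lowest weight $\alpha_m$, both $C$ and $\varrho$ act by $(\alpha_m,\alpha_m-2\rho^-)$. So the assumptions of Section~\ref{sec3} hold. On a $\fg^-$-highest weight vector of weight $\nu$, the operator $C+\varrho$ acts by $c(\nu)$.

By Proposition~\ref{ext}, $W$ is an extension of $\B$. It is generated by $\B$ and $(\fg^-)^\sharp$, which consists of primitive elements with eigenvalue $c$. Every weight vector of negative degree can be raised to a nonzero element of $\B_{(0)}$, so $W/\B$ is in category $\mathcal O$.

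Let $Z\in W$ have weight $\nu$ and represent a nonzero singular vector of $W/\B$. Then $Z$ is primitive, and $\nu$ is dominant by integrability. Theorem~\ref{closure} gives $c(\nu)=c>0$. Suppose that $Z$ has degree $\leq-2$. Then $\beta_Z\neq0$ by Lemma~\ref{betalemma}, so $-\nu$ is a sum of two positive roots of $\B$. Thus $\nu=-p\alpha_0-\xi$, with $p\geq0$ and $\xi$ a sum of simple roots of $\fg$. Lemma~\ref{ineq} gives
\begin{align}\label{neg}
c(\nu)\leq c(-p\alpha_0)=0\,,
\end{align}
a contradiction. Hence $Z$ has degree $-1$, and modulo $\B$ it is proportional to some $e_\vartheta{}^\sharp$. Lemma~\ref{socle} now gives the exact sequence.

The character is a case of the Weyl--Kac--Borcherds formula \cite{Ray}, and we recall the short argument. Let $\nu$ be $0$ or $\mu_\vartheta$. Let $\chi_\nu(t)$ be the character of $\LL(\nu)$, where the part $p$ levels below the top is weighted by $(-t)^p$. Let $u(t)$ be the corresponding series for $U\big(\bigoplus_{p<0}\B_p\big)$.

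The series $\chi_\nu$ is an integer combination of characters of Verma modules with highest weights $\nu'\leq\nu$ and $c(\nu')=c(\nu)$. So $\chi_\nu/u$ is a combination of characters of Verma modules over $\fg$ with such highest weights. At each level it is also a combination of characters of irreducible integrable highest weight $\fg$-modules. By the Weyl--Kac formula, the highest weights of these are among the $\nu'$. By Lemma~\ref{ineq} they have the form $\nu-p\alpha_0$.

To find the coefficients, keep only the weights of this form. Since $(\nu,\alpha_0)=0$, the generator $f_0$ annihilates the highest weight vector, so $\chi_\nu$ reduces to $e^\nu$. Since $f_0{}^2=0$, the series $u$ reduces to $1-te^\lambda$. All coefficients are therefore equal to one:
\begin{align*}
\frac1{u(t)}=\sum_{p\geq0}[R(p\lambda)]\,t^p\,,\qquad
\frac{t\,\chi_{\mu_\vartheta}(t)}{u(t)}=\sum_{p\geq1}[R(\vartheta+p\lambda)]\,t^p\,.
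\end{align*}
The first identity is the one used in \cite{CP15}. The left hand side of (\ref{char}) is $t\sum_\vartheta\chi_{\mu_\vartheta}(t)$.
\end{proof}

\begin{ex}
Let $\fg=E_n$ with $5\leq n\leq8$, and let $\lambda$ be the fundamental weight for which $\fg^-=E_{n-1}$. Here $E_5=D_5$ and $E_4=A_4$. With Weyl's dimension formula, (\ref{char}) gives the following dimensions.
\begin{align*}
\begin{array}{c|rrr}
 & W_{-1} & W_{-2} & W_{-3}\\ \hline
E_5 & 160 & 586 & 2176\\
E_6 & 378 & 2133 & 12714\\
E_7 & 968 & 10450 & 129656\\
E_8 & 4123 & 185629 & 11281117
\end{array}
\end{align*}
For $E_5$ and $E_6$, the full series $\sum_p\dim(W_{-p}/\B_{-p})\,t^p$ are
\begin{align*}
\frac{144\,t}{1-4t+t^2}\qquad\text{and}\qquad\frac{351\,t\,(1-3t+t^2)}{1-9t+19t^2-9t^3+t^4}\,.
\end{align*}
An admissible example with infinite-dimensional $\fg$ is $E_{11}$ with the fundamental weight of the exceptional node, for which $\fg^-=A_{10}$.\qed
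\end{ex}

\begin{rmk}
By \cite[Theorem 4.2]{CP23}, $W$ is the cartanification of $\B$ when $\fg$ is simple, $\lambda$ is pseudo-minuscule and $\kappa$ is suitably normalised. In rank at least two, all these triples are admissible except $(A_r,\Lambda_k)$ with $1<k<r$ and $2k\neq r+1$. Theorem~\ref{main} thus gives all levels of the remaining cartanifications.\qed
\end{rmk}

\subsection{A definition without generators and relations}

If $\fg$ is finite-dimensional, then the grading of $\B$ by level also satisfies the assumptions of Section~\ref{sec3}. In the definition of $\varrho$, one replaces $\rho^-$ by half the sum of the positive roots of $\fg$. We use this grading for the rest of the section.

\begin{theorem}\label{intrinsic}
Let $(\fg,\lambda,\kappa)$ be admissible with $\fg$ finite-dimensional, and let $\PP$ be the prolongation of $\bigoplus_{p\geq0}\B_p$. Then $c$ is the only positive eigenvalue of $\Cas$ on $\PP/\B$, and $W$ is the preimage in $\PP$ of the corresponding eigenspace.
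\end{theorem}
\begin{proof}
An element of $W$ at level $\leq-2$ that commutes with $\B_1$ generates an ideal at levels $\leq-2$, and so it vanishes. At level $-1$ such elements form a $\fg$-submodule that contains neither $f_0$ nor any $e_\vartheta{}^\sharp$, so they vanish too. Hence $W\subseteq\PP$. The module $\PP/\B$ is in category $\mathcal O$, and its levels are finite-dimensional.

Consider a nonzero singular vector in $\PP/\B$ of weight $\nu$ with $c(\nu)>0$. The argument for (\ref{neg}) shows that it lies at level $-1$. It is represented by a $\fg$-highest weight vector $Z\in\PP_{-1}$. Since $\B_1$ is generated from $e_0$ by raising operators, $Z$ is determined by $x=[e_0,Z]\in\B_0$.

The weight $\nu+\alpha_0$ of $x$ is a positive root, since otherwise Lemma~\ref{ineq} would give $c(\nu)\leq0$. From $[e_0,e_0]=0$ we get $[e_0,x]=0$, so it is a root of $\fg^-$. From $[e_k,x]=0$ for $k\in K$ we see that it is a highest root $\vartheta$. Thus $Z$ is proportional to $e_\vartheta{}^\sharp$.

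Lemma~\ref{socle} now applies to the sum of the generalised eigenspaces with positive eigenvalue, and shows that this sum is $W/\B$.
\end{proof}

The following example shows that condition (c) in Definition~\ref{adm} cannot be dropped from Theorem~\ref{main}.

\begin{ex}\label{fail}
Let $\fg=\fg'\oplus\fg''$ be a sum of two copies of $\mathfrak{sl}(3)$, with $\lambda=(\Lambda_1,2\Lambda_1)$. Then $\fg^-=A_1\oplus A_1$ and $W_{-1}=\B_{-1}\oplus N'\oplus N''$. Scale $\kappa$ on the two summands so that the eigenvalues $c'$ and $c''$ differ. We show that $W_{-2}\neq[\B_{-1},W_{-1}]$.

For $Y\in W_{-2}$, define $\beta_Y$ on $\B_1$ by (\ref{beta}), with $\la N'\oplus N''|\B_1\ra=0$. Apply (\ref{tau}) to the subalgebra generated by $\B$ and $N'$. This gives $\sigma_Y=2c'\beta_Y$ on $\B_1$ for $Y\in\B_{-2}+[\B_{-1},N']$, and likewise for $N''$.

Now let $Y=[\Theta',\Theta'']$ with $\Theta'\in N'$ and $\Theta''\in N''$. Then $\beta_Y=0$. Also $\sigma_Y=0$ on $\B_1$, by (\ref{coc}) and Proposition~\ref{trace}(ii), since $\fg'\perp\fg''$. Suppose that $Y=Y'+Y''$, with summands in the two spaces just considered. Then
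\begin{align*}
\beta_{Y'}+\beta_{Y''}=0=c'\beta_{Y'}+c''\beta_{Y''}\,,
\end{align*}
so $\beta_{Y'}=0$. Modulo $\B$ we have $c'Y'=\Cas Y'=(C+\varrho+2C_{-1})Y'$, and hence $\beta_{C_{-1}Y'}=0$. For $u\in\B_1$ we have $[u,Y']=[\Theta',[u,\Theta'']]$ modulo $\B$. With the signs for odd $x,y\in\B_1$ restored, the equation $\beta_{C_{-1}Y'}=0$ therefore says that the trace of
\begin{align*}
u\mapsto[[[\Theta',[u,\Theta'']],x],y]
\end{align*}
on $\B_1$ is symmetric in $x$ and $y$ in the ordinary sense.

Write $\B_1=V'\otimes V''$, and take $\Theta'=\theta'\otimes F''$ and $\Theta''=F'\otimes\theta''$. Here $F',F''$ are linear forms, and $\theta':V'\to\fg'$ and $\theta'':V''\to\fg''$ come from the algebras $W$ of the two summands. For $x=x'\otimes x''$ and $y=y'\otimes y''$, the trace is
\begin{align*}
\pm F'\big(\theta'(x')y'\big)\,F''\big(\theta''(y'')x''\big)\,.
\end{align*}
The first factor is antisymmetric, as in $W(3)$, and not identically zero. So the second would have to be antisymmetric too. Take $\theta''$ of highest weight, $x''$ of lowest weight, and $y''$ two degrees above $x''$. Then $\theta''(y'')=0$, while $\theta''(x'')y''$ is proportional to $e_{\vartheta''}y''$, which can be nonzero. This is a contradiction.\qed
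\end{ex}

\section{The relations in $W(E_8)$}\label{sec5}

Let $\fg=E_8$ and let $\lambda$ be the highest root. We denote irreducible modules by their dimensions and use the standard decompositions \cite{Slansky}
\begin{align}
\rep{248}\otimes\rep{248}&=\rep1\oplus\rep{248}\oplus\rep{3875}\oplus\rep{27000}\oplus\rep{30380}\,,\nonumber\\
\rep{248}\otimes\rep{3875}&=\rep{248}\oplus\rep{3875}\oplus\rep{30380}\oplus\rep{147250}\oplus\rep{779247}\,,\nonumber\\
\vee^2\,\rep{3875}&=\rep1\oplus\rep{3875}\oplus\rep{27000}\oplus\rep{147250}\oplus\rep{2450240}\oplus\rep{4881384}\,,\nonumber\\
\wedge^2\,\rep{3875}&=\rep{248}\oplus\rep{30380}\oplus\rep{779247}\oplus\rep{6696000}\,.\label{tensor}
\end{align}
Put $N_p=W_{-p}/\B_{-p}$. Then $\B_{\pm1}=\rep{248}$, and we identify $N_1$ with the submodule $\rep{3875}$ of $W_{-1}$. By (\ref{char}),
\begin{align}\label{N2}
N_2=\rep{248}\oplus\rep{3875}\oplus\rep{30380}\oplus\rep{147250}\,.
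\end{align}

\begin{lemma}\label{psi}
There is a nonzero $\fg$-equivariant map $\psi:N_1\otimes N_2\to\rep{248}$ such that
\begin{align}\label{psicond}
\psi(\Theta,[F,\Theta])=0\,,\qquad\psi(\Theta,[\Theta,\Theta])=0
\end{align}
for all $F\in\B_{-1}$ and $\Theta\in N_1$.
\end{lemma}
\begin{proof}
By (\ref{tensor}) and (\ref{N2}), the equivariant maps $\psi$ form a space of dimension four. The first expression in (\ref{psicond}) is an element of
\begin{align*}
\Hom_\fg(\rep{248}\otimes\vee^2\,\rep{3875},\,\rep{248})\,,
\end{align*}
which has dimension three. So some $\psi\neq0$ satisfies the first condition. We show that every $\psi$ satisfies the second.

Identify the target with the dual of $\B_1$, and let $q$ be the invariant symmetric form on $N_1$. For each summand $E$ in (\ref{N2}), put
\begin{align*}
\psi_E(\Theta,Y)(x)=q(\Theta,xY_E)\qquad(x\in\B_1)\,,
\end{align*}
where $Y_E$ is the component of $Y$ in $E$ and $x$ acts in $W/\B$. Since $W/\B$ is irreducible, these four maps are nonzero, and so they form a basis.

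The element $Y=[\Theta,\Theta]$ has components only in $\rep{3875}$ and $\rep{147250}$. The sum of the two corresponding values is
\begin{align*}
q(\Theta,xY)=2q(\Theta,[[x,\Theta],\Theta])\,.
\end{align*}
It vanishes because $[x,\Theta]\in\fg$ acts as a skew operator. So it is enough to consider $E=\rep{3875}$.

By (\ref{tensor}), there is up to scale only one invariant trilinear form $d$ on $\rep{3875}$, and it is symmetric. Likewise, the action is the only equivariant map $\fg\otimes\rep{3875}\to\rep{3875}$. Identifying $x$ with an element $\bar x$ of $\fg$, we see that $\psi_E(\Theta,Y)(x)$ is a fixed multiple of $d(\bar x\Theta,\Theta,\Theta)$. This vanishes by the invariance of $d$.
\end{proof}

\begin{theorem}\label{E8}
The kernel of $\tilde W(E_8)\to W(E_8)$ is not generated by its elements at levels $\geq-2$. An additional relation is needed at level $-3$, in the module $\rep{248}$.
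\end{theorem}
\begin{proof}
Start from the maximal graded Lie superalgebra with local part $W_{-1}\oplus W_0\oplus W_1$, and impose all relations that hold in $W$ at levels $\geq-2$. The result $\hat W$ is the quotient of $\tilde W$ by the ideal in question. The relations at level $-2$ commute with $W_1$, and those at positive levels generate an ideal at positive levels. Therefore
\begin{align*}
\hat W_{-3}=(W_{-1}\otimes W_{-2})\big/\operatorname{span}\{X\otimes[X,X]\mid X\in W_{-1}\}\,.
\end{align*}
Pull back the map $\psi$ of Lemma~\ref{psi} to $W_{-1}\otimes W_{-2}$. For $X=F+\Theta$ we get
\begin{align*}
\psi(X,[X,X])=\psi\big(\Theta,2[F,\Theta]+[\Theta,\Theta]\big)=0\,.
\end{align*}
So $\psi$ gives a surjection $\hat W_{-3}\to\rep{248}$ that vanishes on $[\B_{-1},W_{-2}]$. By Theorem~\ref{main}, this subspace is mapped onto $W_{-3}$. The kernel of $\hat W_{-3}\to W_{-3}$ is therefore mapped onto $\rep{248}$ by $\psi$.
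\end{proof}

\noindent
In particular, the relations at level $-2$ given in \cite{CCP,CCP2} do not complete the presentation of $W(E_8)$.

\section{Conclusions}\label{sec6}

For an admissible triple, $W$ consists of $\B$ and one irreducible $\B$-module for each simple component of $\fg^-$. Its character is given by (\ref{char}), and for finite-dimensional $\fg$ it is singled out in the prolongation by one linear equation. Several natural questions are not answered here.

What is $W$ when the components of $\fg^-$ have different eigenvalues? The proof of Theorem~\ref{main} still applies to the subalgebra generated by $\B$ and the components with one fixed eigenvalue. Example~\ref{fail} shows that brackets between two such subalgebras can give further modules, and we have not determined them.

What happens for $W(E_n)$ with $n\geq9$? These triples are not admissible, and the quotient by $\B$ then reaches positive degrees. The cocycle $\sigma$ is defined in any grading with finite-dimensional subspaces, but our evaluation of it uses that the extension is one-sided. A two-sided version of Proposition~\ref{trace} would be a step towards the structure of the tensor hierarchy algebra of $E_{11}$.

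Finally, we have not determined the algebra $S$, which in general does not contain $\B$, nor a complete set of relations for $W$. We do not know whether $W(E_8)$ is finitely presented, or whether $W(E_6)$ and $W(E_7)$ also need relations below level $-2$. As Section~\ref{sec5} illustrates, Theorem~\ref{main} makes it possible to look for such relations by counting modules.

\end{document}
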